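\documentclass[a4paper,10pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{Proposition}[thm]{Proposition}
\newtheorem{Corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[thm]{Remark}
\newtheorem{Question}[thm]{Question}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\begin{document}

\title{Unirationality of quartic hypersurfaces containing a line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be any field of characteristic zero. We prove that a general quartic hypersurface $X_4\subset\PP^{n+1}$ containing a line is unirational over $k$ when $n\geq 7$, and that for $n\geq 8$ a line with contact of order four is enough. We also prove that a general quartic with a $k$-rational point and with double points along an $h$-plane, $1\leq h\leq n-1$, is unirational over $k$ as soon as $n+h\geq 5$. A theorem of A. Massarenti required a plane in the first case and $h\geq 3$ in the second. The case of quartic $3$-folds with a double plane answers one of his questions.
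\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
A variety over a field $k$ is unirational if it is dominated by a projective space through a rational map defined over $k$. For smooth quadrics, and for smooth cubics of dimension at least two, this happens exactly when there is a $k$-rational point \cite{Kol02}. For quartics the classical constructions start from a larger subvariety, and over a non closed field the problem is to make this subvariety as small as possible.

Let us recall what is known. Over the complex numbers U. Morin proved the unirationality of a general quartic $X_4\subset\PP^{n+1}$ for $n\geq 5$ \cite{Mor36}, \cite{Mor52}, \cite{CM98}. For special $3$-folds we refer to \cite{Seg60} and \cite{Mas26}. Over arbitrary fields, A. Predonzan \cite{Pre49} and J. Harris, B. Mazur, R. Pandharipande \cite{HMP98} treated quartics containing a linear subspace of large dimension, and N. Zak \cite{Zak07} those having a doubled quadric $3$-fold as a linear section. A. Massarenti \cite[Theorem 1.1]{Mas23} proved that $X_4$ is unirational in two situations. In the first, $n\geq 3$, $X_4$ is not a cone, and it contains an $h$-plane with $h\geq 2$ which meets its singular locus in dimension at most $h-2$. In the second, $n\geq 4$ and $X_4$ is general among the quartics with a point and with double points along an $h$-plane, where $h\geq 3$.

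We show that in both situations the linear subspace can be taken to be a line. The following statement collects Theorems \ref{th_double} and \ref{th_line}. Points and linear subspaces are understood to be defined over $k$.

\begin{thm}\label{main}
Let $X_4\subset\PP^{n+1}$ be a quartic hypersurface over a field $k$ of characteristic zero. Suppose that $X_4$ is general subject to one of the following conditions:
\begin{itemize}
\item[(i)] $n\geq 7$ and $X_4$ contains a line;
\item[(ii)] $n\geq 8$ and there is a line meeting $X_4$ at one point with multiplicity four;
\item[(iii)] $1\leq h\leq n-1$, $n+h\geq 5$, and $X_4$ has double points along an $h$-plane $\Lambda$ and a point $p\notin\Lambda$.
\end{itemize}
Then $X_4$ is unirational over $k$.
\end{thm}

For $n\geq 4$ part (iii) covers every positive value of $h$. It also covers quartic $3$-folds with a double plane, whose unirationality was asked for in \cite[Question 1.3 (ii)]{Mas23}. For these $3$-folds \cite[Theorem 1.2]{Mas23} gives the density of rational points over number fields. In Corollaries \ref{dense} and \ref{six} we derive two consequences.

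\begin{thm}\label{second}
For $n$ and $h$ as in Theorem \ref{main} (iii), a general quartic with double points along an $h$-plane is unirational if and only if its $k$-rational points are Zariski dense. For $n\geq 8$, a general quartic through a $k$-rational point becomes unirational over an extension of $k$ of degree at most six.
\end{thm}

One would like Theorem \ref{main} to hold in the whole range considered in \cite[Question 1.3]{Mas23}. Our arguments do not reach the following cases.

\begin{Question}
Is a general quartic containing a line unirational for $3\leq n\leq 6$? Is a general quartic with a double line and a point outside it unirational for $n=2,3$?
\end{Question}

For $n=3,4$ the first question includes the unirationality of general complex quartic $3$-folds and $4$-folds. For $n=2$ the second concerns conic bundles with eight singular fibers, one more than is allowed in the theorem of J. Koll\'ar and M. Mella \cite{KM17}. Dense families of unirational conic bundles of this kind over $C_1$ fields are constructed in \cite{CGM25}.

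\begin{Remark}
Theorem \ref{main} (i) does not follow from the results on quartics containing a plane. For instance, take $k=\QQ$ and a quartic form vanishing on a line and positive definite on a complementary subspace. Such forms are Zariski dense among those vanishing on the line. Every real plane meets the complementary subspace, so the corresponding quartics contain no real plane. On the other hand, we assume $X_4$ to be general, while the criterion for planes in \cite{Mas23} has explicit hypotheses.

Several ingredients of the proofs are borrowed. Taking the residual intersection with a highly tangent line is the method of Morin and B. Segre \cite{Mor52}, \cite{Seg60}, recently developed by R. Cheng \cite{Che25}. In (i) and (ii) we use conics with contact of order seven instead. We parametrize a family of them through an auxiliary quadric bundle, as in F. Enriques' treatment of the intersection of a quadric and a cubic \cite{CMM07}. Moving a multisection by the group law of a genus one fibration, as we do in (iii), is a standard device; see \cite{HT00} and the account of the Roth--Iskovskikh construction in \cite{Mas26}. For the double plane, the birational model and its genus one fibration are those of \cite[Section 3]{Mas23} and \cite{Ott15}.
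\end{Remark}

\subsection*{Conventions on the base field, terminology and organization of the paper}
All fields have characteristic zero, so a variety dominated by an affine space of any dimension is unirational. We choose coordinates adapted to the given points and linear subspaces. Each family of quartics is then a vector space $\cF$ of forms defined over $\QQ$, and we write $X_F=\{F=0\}$. The phrase \emph{a general member of $\cF$ is unirational} means that there is a non empty Zariski open subset $\cF^{\circ}\subset\cF$, defined over $\QQ$, such that $X_F$ is geometrically integral and unirational over $k$ for every field $k$ and every $F\in\cF^{\circ}(k)$. That an open subset is non empty may be checked over $\CC$. Each of our families contains a form $a^3b+c^4$, with $a,b,c$ independent linear forms, so its general member is geometrically integral.

Section \ref{sec1} contains preliminary facts. Section \ref{sec2} deals with quartics singular along a linear subspace, and Section \ref{sec3} with parts (i) and (ii) of Theorem \ref{main}.

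\section{Quadric bundles, linear sections and elliptic quartics}\label{sec1}

\begin{Remark}(Enriques' criterion)\label{Enr}
Let $X$ be a variety whose function field is that of a smooth quadric $Q$, of positive dimension, over the function field of a variety $B$. Suppose that there are a rational variety $Z$ and a dominant rational map $Z\dasharrow B$ such that $Q$ has a $k(Z)$-point. Then $Q$ becomes rational over $k(Z)$, and so $X$ is unirational. See \cite[Proposition 10.1.1]{IP99} for conic bundles.
\end{Remark}

\begin{Remark}\label{spread}
If the generic member of one of our families $\cF$ is unirational over $\QQ(\cF)$, then a general member is unirational. Indeed, a parametrization over $\QQ(\cF)$ specializes to a parametrization wherever its coefficients are defined and a suitable Jacobian minor remains non zero.
\end{Remark}

For $1\leq h\leq n-1$ let $\cD(n,h)$ be the space of quartic forms in $z_0,\dots,z_{n+1}$ which vanish doubly along $\Lambda=\{z_0=\dots=z_{n-h}=0\}$ and vanish at $p=[1:0:\dots:0]$.

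\begin{Lemma}\label{sections}
Let $1\leq h'\leq h$ and $1\leq n'-h'\leq n-h$. If a general member of $\cD(n',h')$ is unirational, then so is a general member of $\cD(n,h)$.
\end{Lemma}
\begin{proof}
Denote by $\Lambda',p'$ the subspace and the point defining $\cD(n',h')$. Let $T$ be the vector space of linear maps $\iota:\Aff^{n'+2}\rightarrow\Aff^{n+2}$ sending the cones over $\Lambda'$ and $p'$ into the cones over $\Lambda$ and $p$ respectively. The inequalities provide a coordinate embedding $\iota_0\in T$ with $\iota_0^{-1}(\Lambda)=\Lambda'$, and then $F\mapsto F\circ\iota_0$ maps $\cD(n,h)$ onto $\cD(n',h')$. So for a general $F$ we have $F\circ\iota_0\in\cD(n',h')^{\circ}$, and the same holds for the generic point of $T$.

Let $W\subset\Aff^{n'+2}$ be the complement of the cone over $\langle\Lambda',p'\rangle$, and set
$$I=\{(\iota,q)\in T\times W\:|\:F(\iota(q))=0\}.$$
For each $q\in W$ the linear map $\iota\mapsto\iota(q)$ is surjective. Hence $I$ is an affine bundle over the product of $W$ and the affine cone over $X_F$. In particular it is irreducible and dominates $X_F$. The generic fiber of $I\rightarrow T$ is a non empty open subset of the cone over a quartic which is unirational over $k(T)$. Therefore $I$ and $X_F$ are unirational.
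\end{proof}

By an elliptic quartic we mean a smooth complete intersection $E\subset\PP^3$ of two quadrics. For $q\in E$ let $\phi_E(q)$ be the point such that $3q+\phi_E(q)$ is a plane section of $E$. Since $E\cong\operatorname{Pic}^1(E)$ canonically, these maps define an endomorphism, over $\QQ$, of the universal elliptic quartic.

\begin{Lemma}\label{osc}
Let $E\subset\PP^3$ be a complex elliptic quartic. There are a plane $P$ transverse to $E$ and points $q_1,q_2\in E\cap P$ such that $r_1=\phi_E(q_1)$ and $r_2=\phi_E(q_2)$ are distinct and do not lie on $P$.
\end{Lemma}
\begin{proof}
Choose an origin $o\in E$ such that $4o$ is a plane section. Then $\phi_E$ is multiplication by $-3$. Let $P$ be spanned by three general points $q_1,q_2,q_3\in E$. The fourth point of $E\cap P$ is $-q_1-q_2-q_3$, and these four points together with $-3q_1,-3q_2$ are pairwise distinct.
\end{proof}

\section{Quartics with a double line or a double plane}\label{sec2}
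By Lemma \ref{sections} there are two cases to consider, namely $3$-folds with a double plane and $4$-folds with a double line. In both we apply the maps $\phi_E$ to the points of one fiber of a quadric bundle, and show that the resulting points do not stay in a fiber.

\begin{Proposition}\label{plane}
A general member of $\cD(3,2)$ is unirational.
\end{Proposition}
\begin{proof}
Set $w=(z_1,\dots,z_4)$. The members of $\cD(3,2)$ are the forms
$$F=z_0^3L(w)+z_0^2B_1(w)+z_0z_1B_2(w)+z_1^2B_3(w),$$
where $L$ is an arbitrary linear form and the $B_i$ are arbitrary quadratic forms. Put $B_0=z_1L$. For a general $F$ the substitution $z_0=z_1/t$ shows that $X_F$ is birational to
$$Y=\{B_0+tB_1+t^2B_2+t^3B_3=0\}\subset\Aff^1_t\times\PP^3_w,$$
whose generic fiber over $\Aff^1$ is a smooth quadric.

Let $P=\{z_1=0\}\subset\PP^3$. For $q\in P$ with $B_1(q)\neq 0$ set $c_1=B_2(q)/B_1(q)$, $c_2=B_3(q)/B_1(q)$, and define quadratic forms
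$$M=B_1-c_1B_0,\qquad R_2=B_2-c_2B_0-c_1M,\qquad R_3=B_3-c_2M.$$
Then
\begin{equation}\label{division}
B_0+tB_1+t^2B_2+t^3B_3=(1+c_1t+c_2t^2)(B_0+tM)+t^2R_2+t^3R_3.
\end{equation}
Since $B_0(q)=0$, the point $q$ lies on $E_q=\{R_2=R_3=0\}$. Suppose that $E_q$ is an elliptic quartic and that $M$ does not vanish at $r=\phi_{E_q}(q)$, and set
$$\tau_F(q)=-B_0(r)/M(r).$$
This is a regular function on an open subset of $\cD(3,2)\times P$, and $(\tau_F(q),r)\in Y$ by (\ref{division}). By Remark \ref{Enr} it suffices to show that, for a general $F$, the function $\tau_F$ is defined somewhere on $P$ and is not constant.

The triples $(F,q_1,q_2)$ such that $\tau_F(q_1)$ and $\tau_F(q_2)$ are defined and different form an open subset of $\cD(3,2)\times P\times P$. Its image in $\cD(3,2)$ is open, so we only need one such triple. Take $E,P,q_i,r_i$ as in Lemma \ref{osc}, and write $E=\{B_2=B_3=0\}$ and $P=\{z_1=0\}$. Choose $B_1$ vanishing at none of $q_1,q_2,r_1,r_2$, and $L$ vanishing at $r_1$ but not at $r_2$. At both points $q_i$ we have $c_1=c_2=0$, so $E_{q_i}=E$ and $M=B_1$. Hence $\tau_F(q_1)=0\neq\tau_F(q_2)$.
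\end{proof}

For the double line we need a special family of quartic surfaces. Let $\cH$ be the space of forms
$$F=z_0^2G_0+z_1^2G_1,$$
where $G_0,G_1$ are quadratic forms in $z_0,z_1,y_0,y_1$. The pair $(G_0,G_1)$ is determined by $F$ up to adding a multiple of $(z_1^2,-z_0^2)$. So the conic $C_F=\{z_1=G_0=0\}\subset X_F$ depends only on $F$.

\begin{Lemma}\label{surface}
There is a non empty open subset $\cH^{\circ}\subset\cH$, defined over $\QQ$, such that for every field $k$ and every $F\in\cH^{\circ}(k)$ the conic $C_F$ is smooth, $X_F$ is geometrically integral, and $X_F$ is unirational if $C_F(k)\neq\emptyset$. Moreover, $\cH^{\circ}$ is stable under rescaling $z_0$ and $z_1$, and under the substitutions $y_i\mapsto y_i+c_iz_0$.
\end{Lemma}
\begin{proof}
We only consider forms for which $C_F$ is smooth. For $q\in C_F$ with $z_0(q)\neq 0$ set $\mu=G_1(q)/z_0(q)^2$ and
$$E_q=\{G_0+\mu z_1^2=G_1-\mu z_0^2=0\}.$$
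Then $q\in E_q\subset X_F$, and $E_q$ depends only on $F$ and $q$. If $E_q$ is an elliptic quartic and $z_0$ does not vanish at $r=\phi_{E_q}(q)$, set $\tau_F(q)=z_1(r)/z_0(r)$.

The variety of triples $(F,q_1,q_2)$ with $q_1,q_2\in C_F$ is smooth over $\cH$. Hence the forms $F$ for which $\tau_F$ takes at least two values make up an open subset. Let $\cH^{\circ}$ be the part of it where $X_F$ is geometrically integral. The substitutions in the statement respect the construction of $E_q$ and multiply $\tau_F$ by a non zero constant, so they preserve $\cH^{\circ}$.

To see that $\cH^{\circ}\neq\emptyset$ take $E,P,q_i,r_i$ as in Lemma \ref{osc}, with $P=\{z_1=0\}$. No three of the four points of $E\cap P$ are collinear, so we can write $E=\{G_0=G_1=0\}$ with $G_0$ cutting a smooth conic on $P$. Let $z_0$ be a general linear form and $F=z_0^2G_0+z_1^2G_1$. Then $E_{q_1}=E_{q_2}=E$, and the two values $\tau_F(q_i)=z_1(r_i)/z_0(r_i)$ are different.

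Finally, let $F\in\cH^{\circ}(k)$. The function $t=z_1/z_0$ makes $X_F$ birational to the conic bundle
$$G_0(z_0,tz_0,y_0,y_1)+t^2G_1(z_0,tz_0,y_0,y_1)=0.$$
Its fiber over $t=0$ is $C_F$, so its generic fiber is smooth. If $C_F(k)\neq\emptyset$ then $C_F$ is rational, and Remark \ref{Enr} applies to the dominant map $\tau_F:C_F\dasharrow\Aff^1$.
\end{proof}

A quartic $4$-fold with a double line contains one of these surfaces through its general point. We reach the whole $4$-fold by moving from one such surface to the next.

\begin{Proposition}\label{dline}
A general member of $\cD(4,1)$ is unirational.
\end{Proposition}
\begin{proof}
Write the coordinates of $\PP^5$ as $z=(z_0,\dots,z_3)$ and $y=(y_0,y_1)$, so that $\Lambda=\{z=0\}$ and
$$F=a_0(z)y_0^2+a_1(z)y_0y_1+a_2(z)y_1^2+(\text{terms of degree at least three in } z).$$
Let $a=(a_0,a_1,a_2)$, and let $\pi:X_F\setminus\Lambda\rightarrow\PP^3_z$ be the projection. Suppose that $a(z)\neq 0$ and that the differential $da_z$ has rank three, and let $v$ span its kernel. Then $v$ is not proportional to $z$, and
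$$a(s_0z+s_1v)=s_0^2a(z)+s_1^2a(v).$$
Every cubic monomial in $s_0,s_1$ is divisible by $s_0^2$ or by $s_1^2$. Therefore the form
$$F_z(s_0,s_1,y)=F(s_0z+s_1v,y)$$
belongs to $\cH$. Let $W_z\subset\PP^3$ be the base locus of the pencil of quadrics in $\langle a_0,a_1,a_2\rangle$ which pass through $z$. Its tangent line at $z$ is $T_z=\langle z,v\rangle$.

Say that $z\in\PP^3$ is \emph{good} if $a(z)\neq 0$, $da_z$ has rank three, $W_z$ is an elliptic quartic, and $F_z\in\cH^{\circ}$. This is an open condition on $(F,z)$. We claim that $\pi(p)=[1:0:0:0]$ is good for a general $F\in\cD(4,1)$. The first three requirements hold because the $a_i$ are general. For the last one, the stability of $\cH^{\circ}$ lets us choose $F'\in\cH^{\circ}(\CC)$ vanishing at $[1:0:0:0]$. The part of $F'$ which is quadratic in $y$ has the form $z_0^2A_0(y)+z_1^2A_1(y)$, and $A_0\neq 0$ since $C_{F'}$ is smooth. Complete $A_0$ to a basis $A_0,A_2,A_3$ of the binary quadratic forms, and take
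$$F=F'+z_0z_2A_2(y)+z_0z_3A_3(y).$$
At $z=(1,0,0,0)$ the differential $da_z$ has rank three, its kernel is spanned by $(0,1,0,0)$, and $F_z=F'$. This proves the claim.

Now fix $F$ over $k$ such that $X_F$ is geometrically integral and $\pi(p)$ is good. Let $G\subset\PP^3$ be the open subset of good points. Consider the rational maps $g:\Aff^N\dasharrow X_F\setminus\Lambda$ over $k$, with $N\geq 0$ arbitrary, such that the image of $\pi\circ g$ meets $G$. The point $p$ gives one of them. Choose $g$ so that the closure $Z$ of the image of $\pi\circ g$ has maximal dimension.

Regard $g$ as a point over $K=k(\Aff^N)$. Then $z=\pi(g)\in G(K)$ lies over the generic point of $Z$, and $g$ is a $K$-point of the conic $C_{F_z}$. By Lemma \ref{surface} the surface $S=\{F_z=0\}\subset X_{F,K}$ is unirational over $K$. A parametrization of $S$ is a rational map $g':\Aff^{N+2}\dasharrow X_F\setminus\Lambda$ over $k$. If $Z=\PP^3$ then $g'$ is dominant, because $S$ contains the whole fiber of $\pi$ over $z$, and we are done.

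Assume that $\dim Z\leq 2$. The closure $Z'$ of the image of $\pi\circ g'$ satisfies $z\in T_z\subset Z'_K$. Hence $Z\subset Z'$, and $Z'=Z$ by maximality. We now work over $\overline{k}$, where $Z$ remains irreducible. By specialization
$$T_z\subset Z\quad\text{for all } z\in Z\cap G.$$
So the differential of $a:Z\cap G\rightarrow\PP^2$ is nowhere injective. As the characteristic is zero, the fiber of this map through a general point $z\in Z$ has positive dimension. That fiber is contained in the irreducible curve $W_z$, and therefore $W_z\subset Z$. For $z'\in W_z\cap G$ we have $W_{z'}=W_z$, so $Z$ contains the tangent developable surface of $W_z$, and must be equal to it. But the tangent developable of a non planar curve is singular along the curve, which is its cuspidal edge. Thus $Z$ is singular at its general point $z$, a contradiction.
\end{proof}

\begin{thm}\label{th_double}
If $1\leq h\leq n-1$ and $n+h\geq 5$, then a general member of $\cD(n,h)$ is unirational.
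\end{thm}
\begin{proof}
If $h\geq 2$ apply Proposition \ref{plane} and Lemma \ref{sections} with $(n',h')=(3,2)$. If $h=1$ then $n\geq 4$, and we apply Proposition \ref{dline} and Lemma \ref{sections} with $(n',h')=(4,1)$.
\end{proof}

\begin{Corollary}\label{dense}
Let $n,h$ be as in Theorem \ref{th_double}, and let $X_4\subset\PP^{n+1}$ be a general quartic with double points along $\Lambda$. Then $X_4$ is unirational if and only if $X_4(k)$ is Zariski dense.
\end{Corollary}
\begin{proof}
The translations of the affine space $\{z_0\neq 0\}$ fix $\Lambda$. They identify the variety of pairs $(F,q)$, with $F$ vanishing doubly along $\Lambda$ and $q\in X_F\cap\{z_0\neq 0\}$, with $\cD(n,h)\times\Aff^{n+1}$. The dense open subset $\cD(n,h)^{\circ}\times\Aff^{n+1}$ cuts a non empty open subset on a general $X_F$, and a $k$-point of this subset makes $X_F$ unirational. The converse holds because $k$ is infinite.
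\end{proof}

\section{Highly tangent conics and quartics containing a line}\label{sec3}
Let $V$ be a vector space with basis $e_0,\dots,e_3,f_1,\dots,f_{n-2}$ and corresponding coordinates $u_0,\dots,u_3,z_1,\dots,z_{n-2}$. Set $U=\langle e_0,e_3\rangle$ and $\Lambda=\PP(U)\subset\PP(V)=\PP^{n+1}$. We treat two cases at once:
\begin{itemize}
\item[(i)] $n\geq 7$, and $\cF$ is the space of quartic forms vanishing on $U$;
\item[(ii)] $n\geq 8$, and $\cF$ is the space of quartic forms whose restriction to $U$ is a multiple of $u_3^4$.
\end{itemize}
Let $\cC$ be the variety of linearly independent quadruples $(x,\ell,v,w)\in U\times U\times V\times V$, where in case (ii) we also require $x\in\langle e_0\rangle$. Let $\Gamma\subset\operatorname{GL}(V)$ be the stabilizer of $U$ in case (i), and of the flag $\langle e_0\rangle\subset U$ in case (ii). It preserves $\cF$, and it acts transitively on $\cC$ and on $V\setminus U$. We will use the base point
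$$c_0=(e_0,e_3,e_1,e_2)\in\cC.$$

For $F\in\cF$ write $[abcd]$ for the symmetric four-linear form with $[aaaa]=F(a)$. On $\cF\times\cC$ we have, in both cases,
\begin{equation}\label{line}
[xxxx]=[xxx\ell]=[xx\ell\ell]=[x\ell\ell\ell]=0.
\end{equation}
Define functions $g_{ij}$ on $\cF\times\cC$ by
\begin{equation}\label{exp}
F(x+tv+t^2w+s\ell)=\sum_{i,j}g_{ij}t^is^j.
\end{equation}
By (\ref{line}), $g_{0j}=0$ for $j\leq 3$. Let $\cY'\subset\cF\times\cC$ be defined by the ten equations
$$g_{10}=g_{20}=g_{30}=g_{40}=g_{50}=0,\qquad g_{11}=g_{21}=g_{31}=0,\qquad g_{12}=g_{22}=0,$$
and let $\cY\subset\cY'$ be defined by the further equation $g_{60}=0$. These equations are linear in $F$ and $\Gamma$-invariant. Hence $\cY$ and $\cY'$ are vector bundles over $\cC$, and in particular they are geometrically irreducible.

At a point of $\cY$ we have $F(x+tv+t^2w)=g_{70}t^7+g_{80}t^8$. So the conic $t\mapsto[x+tv+t^2w]$ has contact of order at least seven with $X_F$ at $[x]$. Where $g_{70}\neq 0$, its eighth point of intersection defines a $\Gamma$-equivariant map
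$$\rho(F,x,\ell,v,w)=(F,[g_{80}^2x-g_{70}g_{80}v+g_{70}^2w])$$
to the universal quartic $\cX=\{(F,q)\in\cF\times(\PP^{n+1}\setminus\Lambda)\:|\:F(q)=0\}$.

\begin{Lemma}\label{dominant}
The functions $g_{70}$ and $g_{41}$ do not vanish identically on $\cY$, and $\rho:\cY\dasharrow\cX$ is dominant.
\end{Lemma}
\begin{proof}
Let $m=5$ in case (i) and $m=6$ in case (ii), so that $m\leq n-2$. Consider
$$F_1=u_0^2(u_0u_2-u_1^2)+u_0u_2^2u_3+u_1u_2^3+\sum_{i=1}^{m}z_iK_i,$$
where
$$(K_1,\dots,K_6)=(u_1u_2^2,\ u_0^2u_3,\ u_1^2u_3,\ u_0u_3^2,\ u_1u_3^2,\ u_1^3).$$
At $c_0$ the argument of $F$ in (\ref{exp}) is $(1,t,t^2,s,0,\dots,0)$, and there
$$F_1=t^7+t^4s,\qquad\frac{\partial F_1}{\partial u_0}=t^2+t^4s,\qquad\frac{\partial F_1}{\partial u_2}=1+2t^2s+3t^5,\qquad\frac{\partial F_1}{\partial u_3}=t^4.$$
So $(F_1,c_0)\in\cY$, and $g_{70}=g_{41}=1$ at this point.

Keep $F_1$ and $w=e_2$ fixed. Moving $x$, $v$ or $\ell$ in a direction $e$ changes (\ref{exp}), to first order, by $\partial_eF_1$, $t\partial_eF_1$ or $s\partial_eF_1$ respectively. We retain only the eleven monomials
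$$t,\ t^2,\ \dots,\ t^6,\qquad ts,\ t^2s,\ t^3s,\qquad ts^2,\ t^2s^2,$$
whose coefficients are the equations of $\cY$. The first order changes are then as follows:
$$
\begin{array}{c|c|c|c|c|c}
\dot{x}=e_0 & \dot{\ell}=e_0 & \dot{v}=e_0 & \dot{v}=e_3 & \dot{v}=e_2 & \dot{v}=f_1,\dots,f_5\\
\hline
t^2 & t^2s & t^3 & t^5 & t+2t^3s+3t^6 & t^6,\ ts,\ t^3s,\ ts^2,\ t^2s^2
\end{array}
$$
The monomial $t^4$ is obtained from $\dot{x}=e_3$ in case (i), and from $\dot{v}=f_6$ in case (ii). Hence the eleven equations of $\cY$ have independent differentials with respect to $(x,\ell,v)$.

Let $\cF_0=\{F\in\cF\:|\:F(e_2)=0\}$, which contains $F_1$. Let $\cY_0\subset\cY$ be the locus where $F\in\cF_0$, $w=e_2$ and $g_{70}\neq 0$. We have shown that $\cY_0\rightarrow\cF_0$ is smooth at $(F_1,c_0)$, so it is dominant. On $\cY_0$ we have $g_{80}=F(w)=0$, and $\rho$ takes the value $(F,[e_2])$. Thus the closure of the image of $\rho$ contains the fiber of $\cX$ over $[e_2]$. Being $\Gamma$-invariant, it is all of $\cX$.
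\end{proof}

The equation $g_{60}=0$ is cubic in $w$. The equations involving $\ell$ were imposed so that it can be solved linearly.

\begin{Lemma}\label{shift}
There is a dominant rational map $\cY'\dasharrow\cY$ over $\cF$, defined over $\QQ$.
\end{Lemma}
\begin{proof}
Give $t$ weight one and $s$ weight two. A point lies on $\cY'$ exactly when (\ref{exp}) has the form
$$g_{60}t^6+g_{41}t^4s+(\text{terms of weight at least seven}).$$
Replacing $w$ by $w+\nu\ell$ amounts to replacing $s$ by $s+\nu t^2$. This substitution respects the weights, so it preserves $\cY'$ and turns $g_{60}$ into $g_{60}+\nu g_{41}$. Taking $\nu=-g_{60}/g_{41}$ we get a rational map $\cY'\dasharrow\cY$. It is the identity on $\cY\cap\{g_{41}\neq 0\}$, which is dense in $\cY$ by Lemma \ref{dominant}.
\end{proof}

\begin{Proposition}\label{param}
The generic fiber of $\cY'\rightarrow\cF$ is unirational over $K=\QQ(\cF)$.
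\end{Proposition}
\begin{proof}
We first reduce to a quadric bundle. The equations $g_{10}=g_{11}=g_{12}=0$ do not involve $w$ and read
\begin{equation}\label{v}
[xxxv]=[xx\ell v]=[x\ell\ell v]=0.
\end{equation}
Let $\cB$ be the variety of the $b=(F,x,\ell,v)$ satisfying (\ref{v}), where $F\in\cF$ and $(x,\ell,v)$ are the first three entries of a point of $\cC$. Five more equations of $\cY'$ are affine linear in $w$:
$$
\begin{array}{ll}
g_{20}=4[xxxw]+6[xxvv], & g_{30}=12[xxvw]+4[xvvv],\\[2pt]
g_{21}=12[xx\ell w]+12[x\ell vv], & g_{31}=24[x\ell vw]+4[\ell vvv],\\[2pt]
g_{22}=12[x\ell\ell w]+6[\ell\ell vv]. &
\end{array}
$$
We restrict to the open subset of $\cB$ where $[xxvv]\neq 0$ and the linear parts of these five equations are independent. There they define an affine subspace $A_b\subset V$ of dimension $n-3$, with direction
$$N_b=\{e\in V\:|\:[xxxe]=[xx\ell e]=[x\ell\ell e]=[xxve]=[x\ell ve]=0\}.$$
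By (\ref{line}) and (\ref{v}) we have $U\subset N_b$. The last two equations are
$$g_{40}=6[xxww]+12[xvvw]+[vvvv],\qquad g_{50}=12[xvww]+4[vvvw].$$
Let $w\in A_b$, and replace $w$ by $w+\kappa x+\nu\ell$. Using (\ref{line}), (\ref{v}) and the equations of $A_b$, we find that $g_{40}$ and $g_{50}$ increase respectively by
\begin{align*}
\kappa(12[xxxw]+12[xxvv])+\nu g_{21}&=-6\kappa[xxvv],\\
\kappa(24[xxvw]+4[xvvv])+\nu g_{31}&=-4\kappa[xvvv].
\end{align*}
Consequently
$$\Psi_b=3[xxvv]\,g_{50}-2[xvvv]\,g_{40}$$
descends to a polynomial of degree at most two on the affine space $A_b/U$, which has dimension $n-5\geq 2$. The fiber of $\cY'$ over $b$ is $\{g_{40}=\Psi_b=0\}\subset A_b$. Here $w$ is automatically independent of $x,\ell,v$, since $[xxxw]\neq 0$ on $A_b$. The equation $g_{40}=0$ determines $\kappa$ and leaves $\nu$ free. So over our open subset $\cY'$ is an $\Aff^1$-bundle over the family of the affine quadrics $\{\Psi_b=0\}\subset A_b/U$.

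Let $Q_b$ be the projective quadric obtained by homogenizing $\Psi_b$ in degree two. Define two quadratic forms on $N_b$ by
\begin{align*}
\alpha_b(e)&=3[xxvv][xvee]-[xvvv][xxee],\\
\beta_b(e)&=[xxvv][x\ell ee]-[x\ell vv][xxee].
\end{align*}
The quadratic part of $\Psi_b$ is $12\alpha_b$. Hence a zero $e\in N_b\setminus U$ of $\alpha_b$ gives a point at infinity of $Q_b$.

Let $\cB^{\circ}$ be the smaller open subset where $Q_b$ is smooth and $\alpha_b,\beta_b$ are linearly independent. To see that it is not empty consider
$$F_2=u_0^2(u_0u_2-u_1^2)+u_0u_3(u_0z_1+u_3z_2+u_1z_3)+u_1^3z_4+u_0u_1\sum_{i=4}^{n-2}z_i^2+u_0u_3z_4z_5.$$
At $(F_2,c_0)$ the polynomial (\ref{exp}) is zero, so this point lies on $\cY'$. Let $b$ be its image in $\cB$. The five linear forms defining $N_b$ are non zero multiples of $u_2,z_1,z_2,u_1,z_3$. Moreover $[xxvv]=-1/6$ and $[xvvv]=[x\ell vv]=0$. For $e=\sum_{i\geq 4}\xi_if_i$ we get
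$$\Psi_b(e_2+e)=-\frac{1}{2}\Big(\xi_4+\sum_{i=4}^{n-2}\xi_i^2\Big),\qquad\beta_b(e)=-\frac{1}{72}\xi_4\xi_5.$$
Thus $b\in\cB^{\circ}$, and the preimage of $\cB^{\circ}$ is dense in the irreducible variety $\cY'$.

By Lemma \ref{dominant}, $\cY'$ dominates $\cF$. So the generic fiber $B$ of $\cB^{\circ}\rightarrow\cF$ is not empty. The three linear conditions (\ref{v}) on $v$ are independent at the points of $B$, because they occur among the equations of $N_b$. Hence $B$ is open in a vector bundle over an open subset of the affine space of pairs $(x,\ell)$, and it is rational over $K$. The same is true of the vector bundle $N\rightarrow B$ with fibers $N_b$. It remains to show that the smooth quadric bundle $Q\rightarrow B$ with fibers $Q_b$ is unirational.

For $b=(x,\ell,v)\in B$ and a scalar $\mu$ set $b_\mu=(x,\ell,v+\mu\ell)$. By (\ref{line}), $b_\mu$ again satisfies (\ref{v}), so $b_\mu\in B$ for all but finitely many $\mu$. The equations of $N_b$ show that $N_{b_\mu}=N_b$. By (\ref{line}) and (\ref{v}), passing from $b$ to $b_\mu$ leaves $[xxvv]$ unchanged and adds $3\mu[x\ell vv]$ to $[xvvv]$. Therefore
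$$\alpha_{b_\mu}=\alpha_b+3\mu\beta_b.$$
Since this is linear in $\mu$, we can define over $K$ the rational map
$$\theta:N\dasharrow B,\qquad (b,e)\longmapsto b_\mu,\quad\text{where }\ \mu=-\frac{\alpha_b(e)}{3\beta_b(e)}.$$
As $\alpha_b$ and $\beta_b$ are independent, $\mu$ is not constant on $N_b$. So $\theta(N_b)$ is dense in the line $\{b_\mu\}$, which passes through $b$, and $\theta$ is dominant. By construction $\alpha_{\theta(b,e)}(e)=0$. Hence the generic fiber of $Q\rightarrow B$ has a point over the extension $K(N)$ of $K(B)$ defined by $\theta$, and $Q$ is unirational by Remark \ref{Enr}.
\end{proof}

\begin{thm}\label{th_line}
In both cases (i) and (ii) a general member of $\cF$ is unirational.
\end{thm}
\begin{proof}
Lemmas \ref{shift} and \ref{dominant} give dominant rational maps $\cY'\dasharrow\cY\dasharrow\cX$ over $\cF$. By Proposition \ref{param} the generic member of $\cF$ is unirational over $\QQ(\cF)$, and Remark \ref{spread} applies.
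\end{proof}

\begin{Corollary}\label{six}
Let $n\geq 8$ and let $X_4\subset\PP^{n+1}$ be a general quartic through a $k$-rational point $p$. Then $X_4$ is unirational over an extension of $k$ of degree at most six.
\end{Corollary}
\begin{proof}
Take $p=[e_0]$, and let $\cF^{\circ}$ be given by case (ii) of Theorem \ref{th_line}. Replace it by the union of its translates under $\Gamma(\QQ)$. Since $\Gamma(\QQ)$ is dense in $\Gamma$, this makes $\cF^{\circ}$ invariant under $\Gamma$.

The pairs $(F,\Lambda')$, where $\Lambda'$ is a line with contact of order at least four with $X_F$ at $p$, form a vector bundle over the space of lines through $p$. Those which a linear transformation fixing $p$ carries into $\cF^{\circ}\times\{\Lambda\}$ form a dense open subset $O$. For a general $F$ vanishing at $p$, the lines $\Lambda'$ are parametrized by a smooth irreducible complete intersection of a quadric and a cubic in $\PP^{n-1}$, on which $O$ cuts a dense open subset. A general linear section over $k$ of complementary dimension is a scheme of length six contained in this subset. So some $(F,\Lambda')\in O$ is defined over an extension $k'$ of degree at most six. The line $\Lambda'$ can be moved to $\Lambda$ by a linear transformation over $k'$ fixing $p$, and hence $X_F$ is unirational over $k'$.
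\end{proof}

\end{document}
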